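\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\newtheorem{fact}[thm]{Fact}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{question}[thm]{Question}

\newcommand{\lk}{\mathrm{link}}
\newcommand{\st}{\mathrm{star}}

\title{Homotopy types of complexes of conjugates and a short proof of a quasi-isometric invariant of right-angled Artin groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the following theorem of Abbott, Genevois and Mart\'inez-Pedroza: for a finite connected graph $\Gamma$, the homotopy type of $\bigvee_{\mathbb N}\Gamma^{\bowtie}$ depends only on the quasi-isometry class of the right-angled Artin group $A(\Gamma)$. Here the simplices of $\Gamma^{\bowtie}$ are the sets of vertices lying in a join. The original proof goes through a theory of complexes of hyperplanes in quasi-median graphs. We replace that theory with one observation: when the conjugates of $\Gamma^{\bowtie}$ are glued together in order of word length, each is attached along a cone.
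\end{abstract}

\tableofcontents

\section{Introduction}

\noindent
The \emph{right-angled Artin group} $A(\Gamma)$ of a finite simplicial graph $\Gamma$ is generated by the vertices of $\Gamma$, with one relation $uv=vu$ for each edge $\{u,v\}$. It is not known in general which graphs yield quasi-isometric groups. All trees of diameter at least three do \cite{BN}, whereas distinct atomic graphs never do \cite{BKS}, and Huang has extended the latter rigidity to large families of graphs \cite{HuangI,HuangII}.

\medskip\noindent
Abbott, Genevois and Mart\'inez-Pedroza found an invariant that is defined for all connected graphs. A \emph{join} $\Phi\ast\Psi$ in $\Gamma$ is a subgraph spanned by two disjoint non-empty sets of vertices $\Phi,\Psi$, with each vertex of $\Phi$ adjacent to each vertex of $\Psi$. Let $\Gamma^{\bowtie}$ be the simplicial complex on the vertices of $\Gamma$ in which a set spans a simplex when it lies in a join. The purpose of this article is to give a simpler proof of their main result.

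\begin{thm}[{\cite[Theorem~1.1]{AGM}}]\label{thm:Main}
If $\Gamma_1$ and $\Gamma_2$ are finite connected graphs such that $A(\Gamma_1)$ is quasi-isometric to $A(\Gamma_2)$, then the pointed sums $\bigvee_{\mathbb N}\Gamma_1^{\bowtie}$ and $\bigvee_{\mathbb N}\Gamma_2^{\bowtie}$ have the same homotopy type.
\end{thm}

\noindent
For example, $\Gamma^{\bowtie}$ is contractible when $\Gamma$ is a path of length three, and collapses to a circle when $\Gamma$ is a hexagon. So the two groups are not quasi-isometric.

\paragraph{Strategy of the proof.}
As in \cite{AGM}, we use the complex $\mathcal K(\Gamma)$ that records which maximal join subgroups of $A(\Gamma)$ intersect non-trivially. There are three steps.
\begin{enumerate}
\item The vertices of $\Gamma$ are elements of $A(\Gamma)$, so $\Gamma^{\bowtie}$ can be conjugated. Let $E$ be the union of all its conjugates. Added in order of word length, each conjugate meets the earlier ones in a cone. Hence $E\simeq\bigvee_{\mathbb N}\Gamma^{\bowtie}$ (Section~\ref{sec:Conj}).
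\item The vertices of $E$ lying in a non-trivial intersection of maximal join subgroups span a contractible subcomplex. This is the first step again, with a simplex in place of $\Gamma^{\bowtie}$. Hence $E\simeq\mathcal K(\Gamma)$ by the nerve theorem (Section~\ref{sec:CIC}).
\item A quasi-isometry induces an isomorphism $\mathcal K(\Gamma_1)\to\mathcal K(\Gamma_2)$, by a pigeonhole argument on normalisers (Section~\ref{sec:QI}).
\end{enumerate}

\paragraph{Comparison with earlier work.}
In \cite{AGM}, the homotopy type of $\mathcal K(\Gamma)$ is computed in Sections~2--4. The computation passes through skewering complexes, relative contact complexes and perforated prism-completions of quasi-median graphs, with four applications of the nerve theorem. Our first two steps replace all of this. They use only basic algebraic facts about $A(\Gamma)$, and they apply the nerve theorem once.

\medskip\noindent
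The third step has two geometric inputs. The first is Huang's theorem that, for each vertex, quasi-isometries preserve the cosets of its link or those of its star (Theorem~\ref{thm:Huang}). This is a substantial result, on which the proof in \cite{AGM} also rests, and we do not reprove it. The second is the classical fact that being a join is a quasi-isometric invariant. The argument in \cite{AGM} uses both, together with four further statements from \cite{HuangI} and the theory of quasi-isometries of pairs from \cite{AMP}. We need none of these further results, and we use no result of \cite{AGM}.

\medskip\noindent
Several ideas below are borrowed. The complex $\mathcal K(\Gamma)$ is a coset intersection complex in the sense of \cite{AMP}; see \cite{BKS,Oh} for related work in dimension two. The complex $E$ has the same vertices as the extension graph of \cite{KK}. It is an algebraic description of a relative contact complex from \cite{AGM}, and our cover of $E$ corresponds to the cover in \cite[Proposition~4.17]{AGM}. Gluing chambers in order of length is a classical method for reflection groups \cite{Davis}. Finally, the idea of intersecting Huang's links and stars over one side of a join comes from the proof of \cite[Theorem~5.1]{AGM}, which is credited there to Huang, and our use of normalisers is close in spirit to \cite[Lemma~3.12]{HuangI}.

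\section{Preliminaries on parabolic subgroups}\label{sec:Prelim}

\noindent
Let $\Gamma$ be a finite graph. Subgraphs are always induced, and we identify them with their vertex-sets. For $\Lambda\subset\Gamma$, let $\lk(\Lambda)$ be the set of vertices adjacent to all the vertices of $\Lambda$. For a vertex $v$, let $\st(v):=\{v\}\cup\lk(v)$. The group $A(\Gamma)$ is torsion-free. We write $|\cdot|$ for its word length and use the associated left-invariant metric.

\medskip\noindent
Killing the generators outside $\Lambda$ defines a retraction $\rho_\Lambda\colon A(\Gamma)\to\langle\Lambda\rangle$. It shows that $\langle\Lambda\rangle$ is an isometrically embedded copy of $A(\Lambda)$, and that $\langle\Lambda\rangle\cap\langle\Xi\rangle=\langle\Lambda\cap\Xi\rangle$. A conjugate of $\langle\Lambda\rangle$ is called a \emph{parabolic subgroup}. It is a \emph{join subgroup} if $\Lambda$ is a join, and a \emph{maximal join subgroup} if $\Lambda$ is maximal among the joins of $\Gamma$. We use three standard facts.

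\begin{fact}\label{fact:Standard}
The following hold in $A(\Gamma)$.
\begin{itemize}
\item[(i)] \emph{\cite{Green,HM}} A word is reduced, i.e.\ of minimal length, if and only if it has no subword $u^{\pm1}wu^{\mp1}$ with $u\in\Gamma$ and $w$ a word over $\st(u)$. Two reduced words for the same element differ by a sequence of swaps of consecutive commuting letters.
\item[(ii)] \emph{\cite{Servatius}} The centraliser of a vertex $v$ is $\langle\st(v)\rangle$.
\item[(iii)] \emph{\cite[Proposition~3.4]{AM}} The intersection of two parabolic subgroups is parabolic.
\end{itemize}
\end{fact}

\begin{lemma}\label{lem:Retract}
Let $S,\Lambda\subset\Gamma$ and $x\in A(\Gamma)$. If $xSx^{-1}\subset\langle\Lambda\rangle$, then $S\subset\Lambda$, and there is $y\in\langle\Lambda\rangle$ such that $xsx^{-1}=ysy^{-1}$ for all $s\in S$.
\end{lemma}

\begin{proof}
Set $y:=\rho_\Lambda(x)$. For $s\in S$ we have $xsx^{-1}=\rho_\Lambda(xsx^{-1})=y\rho_\Lambda(s)y^{-1}$. This element is non-trivial, so $s\in\Lambda$ and $\rho_\Lambda(s)=s$.
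\end{proof}

\begin{cor}\label{cor:Normaliser}
The normaliser of $\langle\Lambda\rangle$ is $\langle\Lambda\cup\lk(\Lambda)\rangle$. Moreover, a maximal join subgroup is not properly contained in any join subgroup.
\end{cor}

\begin{proof}
Clearly $\Lambda\cup\lk(\Lambda)$ normalises $\langle\Lambda\rangle$. Conversely, if $x$ normalises $\langle\Lambda\rangle$, apply Lemma~\ref{lem:Retract} with $S=\Lambda$. Then $y^{-1}x$ lies in $\bigcap_{s\in\Lambda}\langle\st(s)\rangle\subset\langle\Lambda\cup\lk(\Lambda)\rangle$, and so does $x$.

Next, suppose that $x\langle S\rangle x^{-1}\subset\langle\Lambda\rangle$, where $S$ is a maximal join and $\Lambda$ is a join. Lemma~\ref{lem:Retract} gives $S=\Lambda$ and $x\langle S\rangle x^{-1}=y\langle\Lambda\rangle y^{-1}=\langle\Lambda\rangle$.
\end{proof}

\noindent
For subsets $X,Y$ of a finitely generated group, write $X\prec Y$ if $X$ lies in a bounded neighbourhood of $Y$, and $X\approx Y$ if $X\prec Y\prec X$. Quasi-isometries preserve both relations. For a subgroup $H$ we have $gH\approx gHg^{-1}$. Also, $X\prec H$ if and only if $X$ is covered by finitely many right cosets of $H$. The next lemma is well known; compare \cite{MSW}.

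\begin{lemma}\label{lem:Coarse}
Let $f\colon A(\Gamma_1)\to A(\Gamma_2)$ be a quasi-isometry.
\begin{itemize}
\item[(i)] If $P_1,\dots,P_n\leq A(\Gamma_1)$ and $Q_1,\dots,Q_n\leq A(\Gamma_2)$ satisfy $f(P_i)\approx Q_i$ for all $i$, then $f(\bigcap_iP_i)\approx\bigcap_iQ_i$.
\item[(ii)] If $P,Q$ are parabolic subgroups of $A(\Gamma)$ and $P\prec Q$, then $P\subset Q$. In particular, $P\approx Q$ implies $P=Q$.
\end{itemize}
\end{lemma}

\begin{proof}
A right coset of $H$ and a right coset of $K$ are disjoint or meet in a right coset of $H\cap K$. So $X\prec H$ and $X\prec K$ imply $X\prec H\cap K$. This gives $f(\bigcap_iP_i)\prec\bigcap_iQ_i$. The same argument for a quasi-inverse of $f$ completes the proof of (i).

In (ii), we get $P\prec P\cap Q$, so $P\cap Q$ has finite index in $P$. Being parabolic, $P\cap Q$ is a retract of $A(\Gamma)$, hence of $P$. The kernel of a retraction $P\to P\cap Q$ is then finite, hence trivial. So $P=P\cap Q$.
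\end{proof}

\section{Homotopy types of complexes of conjugates}\label{sec:Conj}

\begin{definition}
Let $\Gamma$ be a non-empty finite graph and $L$ a simplicial complex with vertex-set $\Gamma$. The \emph{complex of conjugates} $E(\Gamma,L)$ has as vertices the elements of $A(\Gamma)$ that are conjugate to a vertex of $\Gamma$. Its simplices are the sets $xSx^{-1}$, where $x\in A(\Gamma)$ and $S$ is a simplex of $L$.
\end{definition}

\noindent
Thus $E(\Gamma,L)$ is the union of the subcomplexes $xLx^{-1}$, each of which is isomorphic to $L$. The following theorem is the heart of the article.

\begin{thm}\label{thm:Wedge}
If $L$ is connected and $\st(u)$ is a simplex of $L$ for every $u\in\Gamma$, then $E(\Gamma,L)$ is homotopy equivalent to $\bigvee_{\mathbb N}L$.
\end{thm}

\noindent
For $x\in A(\Gamma)$, let $T(x)$ be the set of vertices $u$ such that some reduced word for $x$ ends with $u$ or $u^{-1}$.

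\begin{lemma}\label{lem:Tail}
The vertices of $T(x)$ are pairwise adjacent. If $\Sigma\subset\Gamma$ is disjoint from $T(x)$, then $|xz|=|x|+|z|$ for every $z\in\langle\Sigma\rangle$.
\end{lemma}

\begin{proof}
We use Fact~\ref{fact:Standard}(i). Swaps do not change the relative order of non-commuting letters, which proves the first assertion. For the second, follow a reduced word for $x$ by a reduced word for $z$; the latter is a word over $\Sigma$. If the result is not reduced, it has a subword $u^{\pm1}wu^{\mp1}$ with $w$ a word over $\st(u)$. This subword must begin in the word for $x$ and end in the word for $z$. Its last letter shows that $u\in\Sigma$. Its first letter can be moved to the end of the word for $x$, so $u\in T(x)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Wedge}]
List the elements of $A(\Gamma)$ as $x_0=1,x_1,x_2,\dots$ in order of non-decreasing length. Set $L_n:=x_nLx_n^{-1}$ and $E_n:=L_0\cup\dots\cup L_n$.

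\begin{claim}\label{claim:Cone}
Let $n\geq1$ and $x:=x_n$. Then $L_n\cap E_{n-1}=xCx^{-1}$, where $C\subset L$ is the union of the simplices $\st(u)$ for $u\in T(x)$.
\end{claim}

\noindent
If $u\in T(x)$, then one of the two elements $xu^{\pm1}$ is shorter than $x$, so it equals $x_m$ for some $m<n$. Since $u$ commutes with $\st(u)$, the simplex $x\,\st(u)\,x^{-1}=x_m\,\st(u)\,x_m^{-1}$ lies in $L_n\cap L_m$.

Conversely, suppose that a simplex $xSx^{-1}$ of $L_n$ lies in $L_m$ for some $m<n$. Distinct vertices of $\Gamma$ are not conjugate, as one sees in the abelianisation. So $xsx^{-1}=x_msx_m^{-1}$ for every $s\in S$. By Fact~\ref{fact:Standard}(ii), the element $z:=x^{-1}x_m$ lies in $\langle\Sigma\rangle$, where $\Sigma:=\bigcap_{s\in S}\st(s)$. As $z\neq1$ and $|xz|\leq|x|$, Lemma~\ref{lem:Tail} provides a vertex $u\in\Sigma\cap T(x)$. Now $u\in\Sigma$ means that $S\subset\st(u)$, so $S$ is a simplex of $C$. This proves Claim~\ref{claim:Cone}.

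\medskip\noindent
The set $T(x)$ is non-empty because $x\neq1$. By Lemma~\ref{lem:Tail}, any fixed vertex of $T(x)$ belongs to $\st(u)$ for all $u\in T(x)$. So $C$ is a cone. Thus $E_n$ is obtained by gluing a copy of $L$ to $E_{n-1}$ along a contractible subcomplex.

By induction $E_{n-1}$ is connected, so the gluing map is homotopic to the constant map at a base vertex of $L_0$. Hence $E_n\simeq E_{n-1}\vee(L/C)\simeq E_{n-1}\vee L$, relative to $E_{n-1}$ \cite[Propositions~0.17 and~0.18]{Hatcher}. We obtain homotopy equivalences $E_n\to\bigvee_{i=0}^nL$, each extending the previous one. Their union $E(\Gamma,L)\to\bigvee_{\mathbb N}L$ is a weak homotopy equivalence, since on both sides every compact set lies in a finite stage. By Whitehead's theorem it is a homotopy equivalence.
\end{proof}

\begin{remark}
In \cite{AGM}, the pointed sum is obtained instead from the assertion that a complex $A$ deformation retracts onto $A\cap B$ whenever $B$ and $A\cup B$ are contractible \cite[Fact~3.12]{AGM}. That assertion needs extra hypotheses: it fails when $A$ is the exterior of a non-trivial knot and $B$ is a disc glued along a meridian. The ordering by length avoids this issue.
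\end{remark}

\section{Applications to coset intersection complexes}\label{sec:CIC}

\begin{definition}
Let $\mathcal K(\Gamma)$ be the simplicial complex whose vertices are the maximal join subgroups of $A(\Gamma)$, a finite family spanning a simplex when its intersection is non-trivial (equivalently, infinite).
\end{definition}

\noindent
A maximal join has empty link, so maximal join subgroups are self-normalising by Corollary~\ref{cor:Normaliser}. Therefore $\mathcal K(\Gamma)$ is the coset intersection complex considered in \cite{AGM}.

\begin{thm}\label{thm:Nerve}
If $\Gamma$ is a finite connected graph with at least two vertices, then $\mathcal K(\Gamma)$ is homotopy equivalent to $\bigvee_{\mathbb N}\Gamma^{\bowtie}$.
\end{thm}

\noindent
We use the nerve theorem in the following form \cite[Lemma~1.1]{Bjorner}. If a simplicial complex is covered by a family of subcomplexes whose non-empty finite intersections are all contractible, then it is homotopy equivalent to the nerve of the family.

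\begin{proof}[Proof of Theorem~\ref{thm:Nerve}]
Every edge and every star of $\Gamma$ is a join. So $\Gamma^{\bowtie}$ satisfies the hypotheses of Theorem~\ref{thm:Wedge}, and $E:=E(\Gamma,\Gamma^{\bowtie})$ is homotopy equivalent to $\bigvee_{\mathbb N}\Gamma^{\bowtie}$. For a subgroup $P\leq A(\Gamma)$, let $E_P\subset E$ be the subcomplex formed by the simplices all of whose vertices belong to $P$. Then $E_P\cap E_Q=E_{P\cap Q}$, and $E_{\{1\}}$ is empty.

\begin{claim}\label{claim:Contractible}
If $P$ is a non-trivial parabolic subgroup contained in a join subgroup, then $E_P$ is contractible.
\end{claim}

\noindent
The group $A(\Gamma)$ acts on $E$ by conjugation, so we may assume that $P=\langle\Lambda\rangle$ with $\Lambda\neq\emptyset$. By Lemma~\ref{lem:Retract}, $\Lambda$ lies in a join, so it spans a simplex $\Delta$ of $\Gamma^{\bowtie}$. By the same lemma, the simplices of $E_P$ are exactly the sets $ySy^{-1}$ with $y\in\langle\Lambda\rangle$ and $S\subset\Lambda$. In other words, $E_P=E(\Lambda,\Delta)$. Theorem~\ref{thm:Wedge} gives $E_P\simeq\bigvee_{\mathbb N}\Delta$, which proves Claim~\ref{claim:Contractible}.

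\medskip\noindent
The subcomplexes $E_P$, for $P$ a maximal join subgroup, cover $E$. An intersection $E_{P_1}\cap\dots\cap E_{P_n}=E_{P_1\cap\dots\cap P_n}$ is empty if $P_1\cap\dots\cap P_n$ is trivial. Otherwise it is contractible, by Fact~\ref{fact:Standard}(iii) and Claim~\ref{claim:Contractible}. So the nerve of this cover is $\mathcal K(\Gamma)$, and the nerve theorem gives $\mathcal K(\Gamma)\simeq E$.
\end{proof}

\section{Applications to large-scale geometry of right-angled Artin groups}\label{sec:QI}

\noindent
Throughout this section, $\Gamma_1,\Gamma_2$ are finite graphs and $f\colon A(\Gamma_1)\to A(\Gamma_2)$ is a quasi-isometry.

\begin{thm}\label{thm:Iso}
The complexes $\mathcal K(\Gamma_1)$ and $\mathcal K(\Gamma_2)$ are isomorphic.
\end{thm}

\noindent
Here are the two geometric results that we cite. The first says, in Huang's terminology, that the link or the star of each vertex is a \emph{stable} subgraph.

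\begin{thm}[{\cite[Lemma~5.1]{HuangI}}]\label{thm:Huang}
There are a constant $D$ and, for each $v\in\Gamma_1$, a choice of $S_v\in\{\lk(v),\st(v)\}$ with the following property. For every $y\in A(\Gamma_1)$, the set $f(y\langle S_v\rangle)$ is at Hausdorff distance at most $D$ from a coset $h\langle\Theta\rangle$, where $h\in A(\Gamma_2)$ and $\Theta\subset\Gamma_2$.
\end{thm}

\begin{thm}[{\cite{BC}}]\label{thm:BC}
Let $\Lambda,\Theta$ be finite graphs such that $A(\Lambda)$ and $A(\Theta)$ are quasi-isometric. If $\Lambda$ is a join, then so is $\Theta$.
\end{thm}

\noindent
Indeed, $A(\Lambda)$ is one-ended, so $\Theta$ is connected with at least two vertices. Among such graphs, Behrstock and Charney show that the joins are exactly those whose groups have linear divergence.

\begin{lemma}\label{lem:JoinToJoin}
For every maximal join subgroup $P\leq A(\Gamma_1)$, there is a maximal join subgroup $Q\leq A(\Gamma_2)$ such that $f(P)\prec Q$.
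\end{lemma}

\begin{proof}
Since $g\langle\Lambda\rangle g^{-1}\approx g\langle\Lambda\rangle$, we may precompose $f$ with a left translation and assume that $P=\langle\Lambda\rangle$ for a maximal join $\Lambda=\Phi\ast\Psi$. With the notation of Theorem~\ref{thm:Huang}, set
$$\Xi:=\bigcap_{v\in\Psi}S_v\qquad\text{and}\qquad M:=\langle\Xi\rangle=\bigcap_{v\in\Psi}\langle S_v\rangle.$$
Then $\Phi\subset\Xi$. A vertex $u\in\Xi\setminus\Phi$ is equal or adjacent to each vertex of $\Psi$. It must belong to $\Psi$, as otherwise $(\Phi\cup\{u\})\ast\Psi$ would be a larger join; hence it is central in $P$. So $M$ is an infinite normal subgroup of $P=\langle\Phi\rangle\times\langle\Psi\rangle$.

\medskip\noindent
Let $y\in P$. For $v\in\Psi$, the coset that Theorem~\ref{thm:Huang} associates to $y\langle S_v\rangle$ passes within distance $D$ of $f(y)$. So it can be written as $f(y)k_v\langle\Theta_v\rangle$ with $|k_v|\leq D$, and
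$$f\big(y\langle S_v\rangle y^{-1}\big)\approx f(y)\,k_v\langle\Theta_v\rangle k_v^{-1}\,f(y)^{-1}.$$
Intersect over $v\in\Psi$, using Lemma~\ref{lem:Coarse}(i) and $yMy^{-1}=M$. This gives
$$f(M)\approx f(y)R_yf(y)^{-1},\qquad\text{where }R_y:=\bigcap_{v\in\Psi}k_v\langle\Theta_v\rangle k_v^{-1}.$$
The left-hand side does not involve $y$. By Fact~\ref{fact:Standard}(iii) and Lemma~\ref{lem:Coarse}(ii), $W:=f(y)R_yf(y)^{-1}$ is therefore a parabolic subgroup independent of $y$.

On the other hand, $R_y$ takes only finitely many values as $y$ ranges over $P$, because $|k_v|\leq D$ and $\Gamma_2$ is finite. If $R_y=R_z$, then $f(y)f(z)^{-1}$ lies in the normaliser $N(W)$. So $f(P)$ is covered by finitely many right cosets of $N(W)$, that is,
$$f(P)\prec N(W).$$

\noindent
It remains to check that $N(W)$ is a join subgroup, since every join subgroup lies in a maximal one. The subgroup $W\approx f(M)$ is infinite, so it is conjugate to $\langle\Theta\rangle$ for some $\Theta\neq\emptyset$. By Corollary~\ref{cor:Normaliser}, $N(W)$ is conjugate to $\langle\Theta\cup\lk(\Theta)\rangle$. If $\lk(\Theta)\neq\emptyset$, this is a join subgroup. Otherwise $N(W)=W$, and $W\approx f(M)\subset f(P)\prec W$ gives $f(P)\approx W$. Then $A(\Theta)$ is quasi-isometric to $A(\Lambda)$, so $\Theta$ is a join by Theorem~\ref{thm:BC}.
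\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Iso}]
Let $\bar f$ be a quasi-inverse of $f$, and let $P\leq A(\Gamma_1)$ be a maximal join subgroup. Lemma~\ref{lem:JoinToJoin}, applied to $f$ and to $\bar f$, gives maximal join subgroups $Q$ and $P'$ with $f(P)\prec Q$ and $\bar f(Q)\prec P'$. Then $P\prec P'$, so $P=P'$ by Lemma~\ref{lem:Coarse}(ii) and Corollary~\ref{cor:Normaliser}. Hence $f(P)\approx Q$, and this relation determines $Q$ by Lemma~\ref{lem:Coarse}(ii).

By symmetry, $P\mapsto Q$ is a bijection from the vertices of $\mathcal K(\Gamma_1)$ to those of $\mathcal K(\Gamma_2)$. By Lemma~\ref{lem:Coarse}(i), a finite family has infinite intersection if and only if its image does. So this bijection is an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
Suppose that one of the graphs is a single vertex. Then both groups are virtually cyclic, so neither graph has an edge, and both complexes $\Gamma_i^{\bowtie}$ are points. Otherwise, Theorems~\ref{thm:Nerve} and~\ref{thm:Iso} give
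\[
\bigvee_{\mathbb N}\Gamma_1^{\bowtie}\simeq\mathcal K(\Gamma_1)\cong\mathcal K(\Gamma_2)\simeq\bigvee_{\mathbb N}\Gamma_2^{\bowtie}.\qedhere
\]
\end{proof}

\section{Open questions}

\paragraph{Other complexes of conjugates.}
For an arbitrary complex $L$, Claim~\ref{claim:Cone} still holds if each simplex $\st(u)$ is replaced with the full subcomplex of $L$ on $\st(u)$. The gluing locus may then fail to be contractible. The following question is related to the problem on prism-covering collections posed in \cite{AGM}.

\begin{question}
What is the homotopy type of $E(\Gamma,L)$ when $L$ is only assumed to contain the flag completion of $\Gamma$?
\end{question}

\paragraph{Links and stars.}
Theorem~\ref{thm:Huang} is now the only long ingredient in the proof of Theorem~\ref{thm:Main}. A more direct argument for it might also help with the extension to graph products of infinite groups asked for in \cite{AGM}.

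\begin{question}
Does Theorem~\ref{thm:Huang} have a proof that avoids the structure theory of top-dimensional quasiflats?
\end{question}

\end{document}
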